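# Deterministic Incremental Triconnectivity in Logarithmic and Sublogarithmic Worst-Case Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study graphs that grow by edge insertions and edge subdivisions, under queries that ask whether two given vertices are joined by three internally disjoint paths. All our bounds are deterministic and hold in the worst case.

For biconnected graphs we support every operation in $O(\log n/\log\log n)$ time, which is optimal. For general graphs we support every operation in $O(\log n)$ time. Both structures use linear space. The previous bounds, due to Christiansen and Rotenberg, were $O(\log n)$ and $O(\log^2 n)$. For general graphs we also obtain the optimal query time for every update time of at least $\log^{1+\varepsilon}n$.

## 1 Introduction & preliminaries

Two vertices are *triconnected* when three internally disjoint paths join them. In a fixed graph this relation is described by the block and Tutte decompositions [Tut66], which can be computed in linear time [HT73]. We let the graph grow and ask how fast each single update and query can be.

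The benchmark is incremental connectivity, whose worst-case cost is $\Theta(\log n/\log\log n)$. Christiansen and Rotenberg [CR26] recently maintained triconnectivity in $O(\log n)$ time for biconnected graphs and $O(\log^2 n)$ time for general graphs. They asked whether the first bound can be lowered to the benchmark, and whether the second can be lowered to $O(\log n)$. We answer both questions affirmatively.

### 1.1 Related Work

Di Battista and Tamassia [DT96] showed how to maintain the SPQR-tree of a growing graph. Their work and that of La Poutré [LP92] give inverse-Ackermann amortised bounds, but a single insertion may take linear time. La Poutré and Westbrook [LW98] obtained $O(\log n)$ worst-case time for biconnectivity. The first polylogarithmic worst-case bound for triconnectivity was $O(\log^3 n)$, by Holm and Rotenberg [HR20]. Both [HR20] and [CR26] use heavy path decompositions of SPQR-trees, and both spend an extra logarithmic factor on the block tree.

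For union-find, the worst-case upper bounds go back to Blum [Blu86] and the cell-probe lower bounds to Fredman and Saks [FS89]. The lower bounds were sharpened, and extended to connectivity queries, in [ABR99, KST02, PT11].

Peng, Sandlund and Sleator [PSS19] answer triconnectivity queries in $O(\log n)$ amortised time, even with deletions, when all operations are known in advance. Adena et al. [AHKR26] maintain the global vertex connectivity under insertions, with randomised amortised bounds.

### 1.2 Our contribution

The operations are InsertEdge$(u,v)$, Subdivide$(e)$ and the query Triconnected$(u,v)$. A biconnected graph is grown from two parallel edges; every biconnected graph arises in this way. A general graph is grown from the empty graph, and isolated vertices may also be inserted.

**Theorem 1.** *A biconnected graph can be maintained deterministically in linear space, with every update and query in $O(\log n/\log\log n)$ worst-case time.*

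**Theorem 2.** *For every $k\ge2$, a general graph can be maintained deterministically in $k^{O(1)}(n+m)$ space, with worst-case update time $k^{O(1)}\log n$ and worst-case query time $O(1+\log n/\log k)$. In particular, linear space and $O(\log n)$ time per operation suffice.*

By Proposition 4 below, Theorem 1 is optimal. For fixed $\varepsilon>0$ and $\log^{1+\varepsilon}n\le t\le n$, taking $k$ to be a small power of $t$ in Theorem 2 gives update time $O(t)$ and query time $O(\log n/\log t)$. This is optimal too. We do not obtain $O(\log n/\log\log n)$ time for all operations in general graphs, where a factor of $\log\log n$ remains open.

### 1.3 Techniques and challenges

For Theorem 1 we encode the SPQR-tree so that the insertion rule of [DT96] becomes $O(1)$ rearrangements and path markings. Marking a path instead of contracting it follows [HR20, CR26]. In our encoding the marks also split the cycles along the path, so nothing is split in advance.

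The encoding is stored in a high-degree version of a topology tree [Fre85], with small trees packed into words as in [GT85]. Each rearrangement moves its lighter side, an idea familiar from list splitting [HMRT86]. As in Blum's structure, it is expensive on one level only. Section 2 gives the tree structure and Section 3 the encoding.

The encoding needs a fixed root, which is lost when components are linked. Section 4 therefore takes an independent route. It groups the graph hierarchically into parts with at most four boundary vertices, summarised by cut tables in the spirit of [PSS19], and parts whose boundary cannot be separated. Balance is enforced only through the total size of each level, so a repair never propagates.

### 1.4 Preliminaries

The graph $G$ has $n$ vertices, $m=n^{O(1)}$ edges and no loops. We use a word RAM with $\Theta(\log n)$-bit words, and linear space means $O(n+m)$ words. We write $x^+=\max(x,0)$. The *adhesion set* of an edge of a tree decomposition is the intersection of its two bags.

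Let $G^\circ$ be $G$ with a *midpoint* placed on every edge. A *separation* is a map $s:V(G^\circ)\to\{-,0,+\}$ with at most two zeros and no edge from $-$ to $+$. It *splits* a set on which it takes both nonzero signs. A set is *unsplit* if no separation splits it. By Menger's theorem, $u,v\in V(G)$ are triconnected exactly when $\{u,v\}$ is unsplit.

**Observation 3.** *(i) Two unsplit sets with three common vertices have an unsplit union.*

*(ii) A separation after an update agrees with some separation before it on all old vertices of $G^\circ$, except possibly the midpoint of a subdivided edge. Hence unsplit subsets of $V(G)$ stay unsplit.*

*Proof.* In (i), some common vertex is nonzero, so neither set contains the opposite sign. In (ii), restrict the separation. Make the midpoint of a subdivided edge zero if one of the three vertices replacing it is zero, and otherwise give it their common sign. ∎

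**Proposition 4.** *In the cell-probe model with $O(\log n)$-bit cells, the worst-case update and query times satisfy $\max(t_u,t_q)=\Omega(\log n/\log\log n)$. If $t_u\ge\log n$, then $t_q=\Omega(\log n/\log t_u)$. This holds even for biconnected graphs.*

*Proof.* Both bounds hold for incremental connectivity [KST02, PT11]. Add two vertices adjacent to all the original ones. The result is biconnected, and two original vertices are triconnected in it exactly when they were connected. ∎

## 2 Outlines and Cluster Hierarchies

An *outline* is a rooted structure of links and rows. A *row* is a sequence $x_0,\ell_1,x_1,\dots,\ell_r,x_r$ of *entries*, with $r\ge1$. The $x_i$ are *points* and the $\ell_i$ are *links*. Every link has an unordered set of child rows, and the root is a link.

The *ancestors* of an entry are the parent link of its row and the ancestors of that link. A *stretch* is the portion of a row between two of its points. Some links are designated as *bonds* when they are created. Every entry has a label from a fixed finite set, which includes a *mark* bit.

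We support the following updates.

- Change a label, add $O(1)$ entries to a row, or add a row of $O(1)$ entries.
- **Nest**$(\sigma)$: replace the interior of the stretch $\sigma$ by one new link. The only child row of this link is that interior, between copies of the end points of $\sigma$.
- **Pair**$(\rho_1,\rho_2)$, for two child rows of a bond: give the bond a new child row with a single link, which is not a bond, and make $\rho_1,\rho_2$ children of this link.
- **Mark**$(e,t)$, for an ancestor $t$ of $e$: mark $e$ and all its ancestors strictly below $t$.

The queries return the lowest common ancestor of two entries, their order in a common row, or the nearest marked entry on either side in a row. A further query runs one of finitely many fixed automata on the labels along a path of ancestors, upwards or downwards, and returns the first link at which it accepts.

**Theorem 5.** *An outline that grows from constant size to size $N$ can be maintained deterministically in $O(N)$ space and $O(\log N/\log\log N)$ worst-case time per operation.*

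We may assume that $N$ is known. Otherwise a structure of twice the capacity is built in the background, replaying a constant number of old updates per new one.

### 2.1 Plans

We represent the outline by a binary tree $T$ in which each node has two slots, *next* and *down*. Every entry is a node and holds its successor in its next slot. The down slot of a link holds a list of *connectors*, chained through their next slots. Each connector holds one child row, or nothing, in its down slot. The first point of a row stores a pointer to the last.

All queries are now lowest common ancestor queries or automaton searches on vertical paths of $T$. Mark affects $e$ and those links on a vertical path that the path leaves through the down slot.

A *fragment* is a connected set of nodes with at most one edge leaving it downwards. To *move* it, we give its place to the node below it, if any, and put the fragment into another slot. The occupant of that slot, if any, goes below the fragment. Nest and Pair can be carried out with $O(1)$ node insertions and at most two moves, according to any of the following *plans*.

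For Nest, let $I$ be the set of interior entries of $\sigma$, and let $S$ be the subtree of $T$ rooted at the last point of $\sigma$.

- *Plan $S$.* Insert the new link, a connector and the two copied points around $I$. Move $S$ to the next slot of the new link.
- *Plan $w$, for any $w\in I$.* Let $M_1$ and $M_2$ consist of the entries of $I$ before and after $w$, with the contents of their down slots. The node $w$ stays where it is and becomes the new link. Below it insert a connector, the copied points, and a node $w'$ that takes over the identity and the down slot of $w$. Move $M_1$ and $M_2$ to the two sides of $w'$.

Pair has two plans: insert the new nodes above one of the two rows, and move the other.

### 2.2 The hierarchy

Let $D=\max\{D_0,\lfloor\log^{1/4}N\rfloor\}$ for a large constant $D_0$, and let $H=\lfloor2\log N/\log D\rfloor$.

A *cluster* is a connected set of nodes of $T$ with at most two *exits*, that is, slots holding a node outside the set. Its highest node is its *top*. We keep nested partitions of $T$ into clusters on levels $0,\dots,H+1$. Level $0$ consists of the single nodes, and level $H+1$ of $T$ itself. A cluster on level $j\ge1$ is the union of at most $D^2$ clusters of level $j-1$, its *parts*. The clusters of level $j$ form a binary tree $T_j$, which we store with pointers.

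The *$j$-weight* of a plan is the number of tops of level-$j$ clusters in the fragments that it moves. For a given Nest or Pair, let $\mu_j$ be the least $j$-weight of a plan. We choose a level $h\le H$ such that
$$\mu_h\le D,\qquad\text{and}\qquad h=0\ \text{ or }\ \mu_{h-1}>D,$$
and use a plan of $h$-weight at most $D$. Lemma 6 will show that $\mu_H\le D$, so $h$ exists. We call $h$ the *level of the operation*.

An inserted node joins its parent's cluster on every positive level. A fragment $M$ is moved as follows.

1. On levels $1,\dots,h$, in this order, *cut* the slot holding $M$, the slot below $M$ and the target slot, so that they become exits. A cut empty slot counts as an exit during the move. A cut separates from a cluster the parts below the slot. If the upper cluster is left with three exits, the paths to them branch in two different parts, and we also cut above the lower of these. Now $M$ is a union of $D+O(1)$ clusters of level $h$.
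2. Remove $M$. On each level above $h$, discard the clusters contained in $M$. At most two other clusters of that level meet $M$, since each contains one of its two border edges. They lose their nodes in $M$, remain connected and gain no exits.
3. Insert $M$ at the target, keeping its clusters of levels at most $h$. On each higher level, add $M$ to the cluster that owns the target slot. This does not increase the number of exits.

After each insertion or move we go up the levels and treat *overflows*. A cluster with more than $D^2$ parts has at most $2D^2$ of them. By $O(1)$ balanced cuts we divide it into clusters of at most $D^2/2$ parts.

When a cluster is divided, the portion containing its top keeps its identity and the other portions count as new. Let $N_j$ be the number of level-$j$ clusters ever created.

**Lemma 6.** *$N_j=O(N/D^{j/2})$ for $0\le j\le H$.*

*Proof.* Let $m_j$ be the number of operations of level $j$. Clearly $m_0\le N_0=O(N)$. We first show
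$$m_{j+1}=O(N_j/D).\tag{1}$$

Put a token on the top of each level-$j$ cluster. For the analysis only, colour each token red independently with probability $1/D$. Call an entry red if it, or a node in its down slot's subtree, carries a red token. Call a row red if it has a red entry. Define
$$\Phi=\sum_{\text{rows}}(\#\text{red entries}-2)^+\;+\;\sum_{\text{bonds}}(\#\text{red child rows}-1)^+ .$$

We account for a new token at the end of the operation that creates it. A new red token raises $\Phi$ by at most one, since redness spreads upwards only as far as the first row or link that was already red. Removing a token does not raise $\Phi$.

Consider an operation of level at least $j$. All tokens stay on their nodes. If Nest finds $r\ge1$ red entries in $I$, it replaces them by one red entry and creates a row with at most $r$ red entries. So $\Phi$ does not rise, and it falls if $r\ge2$ and $S$ has a red token. Pair does not raise $\Phi$, and lowers it if both rows are red.

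In an operation of level below $j$, the tokens of each moved fragment disappear, except that one may jump to the node below the fragment. Jumps occur only in plan $w$. In that plan the new row has at most one red entry. In the old row, an entry that becomes red by a jump is offset by a red entry of $M_1$ or $M_2$ that leaves. Again $\Phi$ does not rise. The expected total rise of $\Phi$ is therefore at most $N_j/D$.

Now take an operation of level $j+1$, so that $\mu_j>D$. For Pair, both rows hold more than $D$ tokens. For Nest, so does $S$, and so does $I$ after any one entry is removed, where each entry is counted with its down slot. In that case take entries of $I$ in decreasing order of token count until they hold $D/2$ tokens. The remaining entries also hold at least $D/2$. In both cases $\Phi$ falls with probability at least $(1-e^{-1/2})^3$. Since $\Phi\ge0$, this proves (1).

An operation of level $i$ makes $O(1)$ cuts on each level up to $i$. The sum of $(\#\text{parts}-D^2/2)^+$ over level $j$ rises by $O(N_{j-1}+Dm_{j-1})$ in total, and each overflow lowers it by at least $D^2/2$. Hence, for $1\le j\le H$,
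$$N_j=O\Big(1+\sum_{i\ge j}m_i+\frac{N_{j-1}}{D^2}+\frac{m_{j-1}}{D}\Big).$$
Let $A=\sum_{j\le H}D^{j/2}N_j$. Multiply by $D^{j/2}$, sum, and use (1) and $D^{H/2}\le N$. This gives $A=O(N)+O(A/\sqrt D)$, so $A=O(N)$ when $D_0$ is large. ∎

The proof applies to every prefix of the operations. By induction, $N_H=O(\sqrt D)\le D$ at all times. Thus $\mu_H\le D$, and level $H+1$ never overflows.

### 2.3 Constant time per level

**Codes.** The *summary* of a cluster has $O(1)$ bits. It gives the *shape* of the tree spanned by the top and the exits, meaning that tree with unbranched paths contracted. For each exit it also gives the transition functions of our automata on the path from the top to that exit. A node is read together with the slot that the path uses, and accepting states are absorbing. These functions are given for every subset of the paths on which Mark might later be applied. A pending Mark is recorded as a *tag*, which is a set of exits.

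The *code* of a cluster describes the binary tree of its parts. For each part it holds the summary, the tag and an index below $4D^2$. A code has $O(D^2\log D)=o(\log N)$ bits, so all functions of $O(1)$ codes that we need can be tabulated in $N^{o(1)}$ time.

**Pointers.** A part must find its cluster, and a cluster must find the part with a given index. For parts on levels $0,\dots,4$ we use plain pointers and lists, at a cost of $O(D^2)$ per access or change.

On higher levels we use *pages*, which are arrays of $4D^2$ positions. The parts of a cluster lie in one page, and each part knows its position. A page has a table of pointers to the clusters that use it, and one word that maps positions to table entries. Dividing a cluster rewrites this word and adds $O(1)$ pointers.

A new part takes an unused position in its cluster's page. If there is none, the cluster opens a fresh page and leaves a forwarding pointer in the old one. Its at most $2D^2$ parts are assigned the first positions of the fresh page, by a translation stored in one word. Every later allocation in the fresh page also copies one of these parts, unless that part has since left. The copying ends before the page is full, so no access follows more than one forwarding pointer.

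The number of pages for level $j$ is at most the number of allocations, which is $O(N_j+Dm_j)=O(N/D^{(j-1)/2})$. Over all $j\ge5$ the pages take $O(N)$ space.

**Updates and queries.** An insertion, move, marking or query is specified by $O(1)$ nodes. We walk up from these nodes, push tags down through the clusters containing them, and then work bottom-up. Only these clusters change, together with the $O(1)$ per level that arise by dividing them. Their codes, tops and pointers in $T_j$ are updated in constant time each. Discarded clusters are abandoned.

A vertical path consists of $O(1)$ runs of parts per level, each within one code. Mark tags these runs. A search scans them, finds the run in which the automaton accepts, and descends into the accepting part one level at a time. For a lowest common ancestor we descend into the part in which the two paths diverge.

The $O(D)$ level-$h$ clusters of a moved fragment are transferred one by one. They must first receive the tags pending in discarded clusters, and we cannot afford to visit all of those. We therefore let every cluster with a single part pass the tag of that part up to its parent's code. It also stores a shortcut to its nearest descendant that has several parts or is a node. Both are maintained in the bottom-up pass. Only $O(D)$ discarded clusters are maximal or have several parts, and we push the tags down through these. If a shortcut passes below level $h$, the tag goes to the level-$h$ cluster with the same top. The transfer costs $O(H+D^3)$.

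**Choosing the plan.** Take the first entry of $I$ and the top of $S$, or the first points of the two rows. One bottom-up pass finds, in every cluster containing one of these nodes, the shape spanned by these nodes, the top and the exits. The shapes tell which exits lead into $S$, into the two rows, or into the down slots of $I$. They also tell whether two exits lie below the same entry.

To test whether $\mu_j\le D$, we explore the subtrees of $T_j$ at these exits, the path of $T_j$ along $I$, and the subtrees hanging off that path. Each exploration stops after $D+3$ clusters, so the test takes $O(D^2)$ time. Binary search finds $h$ with $O(\log H)$ tests, and one lowest common ancestor query locates the best entry $w$.

The total time is $O(H+D^3+D^2\log H)=O(\log N/\log\log N)$. This proves Theorem 5. ∎

## 3 Incremental Triconnectivity for Biconnected Graphs

### 3.1 The outline of a graph

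We name the points of an outline by vertices of $G^\circ$. The *poles* of a link are the names of the two points next to it, and the root has two specified poles. The *ends* of a row or stretch are the names of its first and last points.

The first and last points of a row are always marked. Its other points are *inner*. Each vertex other than the poles of the root names exactly one inner point, its *home*. The root is unmarked and has a single child row, whose end points are the homes of its poles.

The *owner* of an entry is its nearest unmarked ancestor. The *clique* $K(t)$ of an unmarked link $t$ consists of the poles of $t$ and the poles and names of all marked entries owned by $t$.

A point is *pinned* if it is marked or lies next to a marked link. A *chain* is a stretch of unmarked links between two consecutive pinned points. We identify it with its set of names.

Cliques and chains form a tree $\mathcal D$. The parent of a chain is the clique of the owner of its links, and the parent of $K(t)$ is the chain containing $t$. Chains play the role of S-nodes, and cliques that of R-nodes, P-nodes and edges. We maintain the following invariants.

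- **(B1)** The nodes of $\mathcal D$ containing a given vertex form a subtree. Each node meets its parent exactly in its two ends or poles. The points of a chain have distinct names.
- **(B2)** Each edge of $G^\circ$ is the clique of the root or of a childless link. Every other clique is an unsplit subset of $V(G)$.
- **(B3)** If the name of a point is a pole of one of its ancestors, then the point is not inner, and its name is a pole of the parent of its row.
- **(B4)** The child rows of a bond have its poles as their ends. The clique of an unmarked bond consists of its poles.
- **(B5)** Below an unmarked non-bond link with poles $a,b$, no chain has ends $a,b$ and no bond has poles $a,b$.
- **(B6)** At most one bond has given poles $a,b$. If there is one, every chain with ends $a,b$ is a child row of it or consists of it alone. If there is none, at most one chain has these ends, and it is not a whole row.

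Initially $G^\circ$ is a 4-cycle. One of its edges is the root, which is a bond, and the other three form the child row.

Let $G^*$ be the union of the complete graphs on the cliques. By (B1), $\mathcal D$ is a tree decomposition of $G^*$. By (B2), $G^*$ contains $G^\circ$, and no separation splits an edge of $G^*$.

### 3.2 Answering queries

For $u,v\in V(G)$, the *critical path* $\pi$ (as in [HR20]) is the shortest path of $\mathcal D$ from a node containing $u$ to a node containing $v$. If some node contains both, $\pi$ is the highest such node. The *apex* $\alpha$ is the highest node of $\pi$. Each adhesion set on $\pi$ is an edge of $G^*$ that avoids $u$ and $v$ and separates them.

**Lemma 7.** *Two vertices $u,v\in V(G)$ are triconnected if and only if some clique contains both.*

*Proof.* One direction is (B2). Suppose that no clique contains both. If $\pi$ has an edge, its adhesion set separates them. Otherwise they lie on a chain. The chain and the edge between its ends form a cycle of $G^*$, on which $u$ and $v$ are not adjacent. By (B1), everything else attaches to this cycle along its edges. Hence the two neighbours of $u$ on the cycle separate $u$ from $v$. ∎

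So the answer is yes exactly when $\pi$ is a single clique, or a single chain on which $u$ and $v$ are consecutive.

**Lemma 8.** *The apex and its neighbours on $\pi$ can be found with $O(1)$ outline queries.*

*Proof.* Let $\beta_v$ be the highest node containing $v$. If the home of $v$ is not pinned, then $\beta_v$ is the chain through it. Otherwise, by (B3), $\beta_v$ is the clique of its owner. The cliques on the path from the root to $\beta_v$ are those of the unmarked ancestors of the home. We can therefore take one step up or down this path with $O(1)$ queries.

Let $t$ be the lowest unmarked common ancestor of the two homes. The lowest common ancestor of $\beta_u$ and $\beta_v$ is $K(t)$ or one of its children, so we can find it. If it is neither $\beta_u$ nor $\beta_v$, it is the apex.

Otherwise say it is $\beta_u$. Then the apex is the last node containing $u$ on the way down to $\beta_v$. We let the label of each link record which of its poles equal which poles of its parent. By (B3), this concerns only the first and last link of a row, so each update changes $O(1)$ labels. Also by (B3), the ancestors of $v$'s home that have $u$ as a pole are consecutive. If the first clique below $\beta_u$ contains $u$, an automaton started at its link finds the last of these ancestors. We go to the nearest unmarked link at or above it and inspect the next chain. ∎

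### 3.3 Updates

For Subdivide, take a childless link that represents half of the edge, and replace it by three childless links and two new points. This lengthens one chain and preserves the invariants.

InsertEdge$(u,v)$ has two steps.

**Step 1: put $u$ and $v$ in a common clique.** If they are not already in one, choose a link $t$ as follows.

1. Suppose $\alpha$ is a chain. Let $\sigma$ be its shortest stretch that contains those of $u,v$ lying in $\alpha$, and the links whose cliques are neighbours of $\alpha$ on $\pi$. Create $t$ by Nest$(\sigma)$. Make $t$ a bond if and only if $\pi$ is the single node $\alpha$.
2. Suppose $\alpha$ is a clique with two neighbours on $\pi$ that have the same ends. By (B6), they are child rows of one bond. Create $t$ by applying Pair to them.
3. Otherwise let $t$ be the link with $\alpha=K(t)$.

Then, for each of $u,v$ that is not in $\alpha$, apply Mark to its home and $t$.

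**Lemma 9.** *After Step 1, the clique $K(t)$ contains $u$ and $v$ and is a subset of $V(G)$ that is unsplit in the updated graph. Invariants (B1) and (B3)–(B6) are preserved.*

*Proof.* Let $W$ consist of $u$, $v$ and the adhesion sets on $\pi$. The new $K(t)$ is the union of $W$ and the cliques on $\pi$, omitting $\alpha$ in case 2. A clique that is an edge of $G^\circ$ is contained in its only neighbour, so it is not on $\pi$. Hence $K(t)\subseteq V(G)$.

We show that $W$ is unsplit. As $G$ was biconnected, $u$ and $v$ are now triconnected. Take two internally disjoint $u$–$v$ paths $P_1,P_2$ in the old $G^*$. Each adhesion set on $\pi$ is an edge between their interiors. Let $s$ be a separation of the updated graph.

If $s(u)=s(v)=0$, there are no other zeros, so any such edge forces both interiors to have the same sign. Otherwise we may assume that $s(u)=+$ and $s(v)\ne-$. Suppose $a\in W\cap P_1$ has sign $-$. Then $P_1$ has a zero on each side of $a$, which accounts for both zeros. The path from $a$ across its adhesion edge and along $P_2$ to $u$ then has no zero, a contradiction. The same argument applies to $P_2$.

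A clique at an end of $\pi$, or with two different adhesion sets on $\pi$, shares three vertices with $W$. Any other merged clique has a child chain whose ends are its own poles. By (B5) it belongs to a bond, so by (B4) it lies in $W$. Observation 3 now shows that $K(t)$ is unsplit. In case 3 the old $K(t)$ had at least three vertices, so $t$ is not a bond. Thus no bond owns a newly marked entry, and (B4) holds.

Nest and Pair preserve (B1). Apply the marks from the top down. Each mark that changes $\mathcal D$ takes a child chain of $K(t)$ and merges one of its points or child cliques into $K(t)$. It leaves the at most two stretches on either side as chains. This also preserves (B1).

For (B3), only the new ancestor $t$ matters. After Pair, it has the poles of the bond. After Nest, a pole of $t$ that occurs below a link of $\sigma$ is a pole of that link, by (B1). In both cases the old (B3) applies.

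A chain left over by a mark has an end at a formerly unpinned inner point. So it is not a whole row, and by (B3) it does not violate (B5). If it has two or more links, its ends were in no common clique, so no other chain or bond has them. If it is a single link $\ell$, then by (B1) every other chain or bond with its ends is $\ell$ or lies below $\ell$. This agrees with (B6) if $\ell$ is a bond, and otherwise (B5) says that there are none.

It remains to consider a newly created $t$. In case 1 the stretch $\sigma$ has at least two links, by the minimality of $\pi$. If $t$ is a bond, its poles $u,v$ were in no common clique, so (B5) and (B6) hold. If $t$ is not a bond, each of its rows receives a mark and ceases to be a chain. A link in these rows can have both poles of $t$ only in case 2, as the single link of its row. Such a link is not a bond by (B6), and (B5) held for it. So (B5) holds for $t$. ∎

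**Step 2: add the edge.** We keep the bonds in a dictionary keyed by their poles. Exponential search trees [AT07] provide this deterministically in linear space and $O(\sqrt{\log n/\log\log n})$ worst-case time. If no bond has poles $u,v$, we create one by the first rule that applies.

1. If a chain has ends $u,v$, nest it under a new bond.
2. If an unmarked link has poles $u,v$, nest it under a new bond.
3. Take a clique $K(t)$ containing $u$ and $v$. Give $t$ a new child row whose only link is a bond with poles $u,v$.

By (B6), the chain or link in the first two rules does not fill its row. It therefore lies next to the home of $u$ or of $v$, and we find it with $O(1)$ queries. Finally, we give the bond a child row consisting of the two halves of the new edge.

Invariants (B1), (B2) and (B6) are immediate. In rule 3 the clique has more than two vertices, so $t$ is not a bond and (B4) holds. There (B3) follows from (B1), and for Nest it was checked above.

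For (B5), suppose an unmarked non-bond ancestor of the new bond had poles $u,v$. In rule 1 this contradicts the old (B5). In rule 2, (B1) would give a chain with ends $u,v$, so rule 1 would have applied. In rule 3 no unmarked link has these poles.

Every graph operation thus uses $O(1)$ outline and dictionary operations, and the outline has size $O(n+m)$. With Theorem 5 we obtain:

**Theorem 1.** *A biconnected graph can be maintained deterministically in linear space, with every update and query in $O(\log n/\log\log n)$ worst-case time.* ∎

## 4 Incremental Triconnectivity for General Graphs

We may assume that $k$ exceeds a large constant. Put $b=k^2$.

### 4.1 Cells and hubs

An *atom* is a vertex or an edge of $G$. We identify an edge with its midpoint. We keep a rooted tree whose leaves, on level $0$, are the atoms. Its nodes are *cells*, each with at most $b$ children. A cell is either *solid* or *hidden*. The atoms and the root are solid.

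A non-leaf cell $Z$ stores a *diagram*, which arranges its children into *pieces*. Each solid child is the only member of its own piece. The hidden children are distributed as members of pieces called *hubs*. If $Z$ is hidden, one of its hubs is *outer*; this hub may have no members.

For each piece $P$ the diagram stores a list $\partial P\subseteq V(G)$. The list of an atom is the vertex itself, or the two ends of the edge. The list of a solid cell has at most four vertices. We put $\partial Z=\emptyset$ when $Z$ is the root or is hidden.

The lists *inside* $P$ are $\partial P$ and those stored in the members of $P$ and their descendants. The outer hub of $Z$ also stands for the rest of the graph: every list not stored in $Z$ or its descendants counts as inside it. For a solid cell $P$, let $\operatorname{int}P$ be the set of atoms below $P$ that are not in $\partial P$.

Join each hub to the outer hubs of its members, and call the resulting components *families*. We maintain the following invariants.

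- **(G1)** A vertex that occurs in a list inside $P$ and in a list not inside $P$ belongs to $\partial P$.
- **(G2)** If $P$ is solid and a separation splits $\partial P$, then it has a zero in $\operatorname{int}P$. If moreover $|\partial P|\ge3$, it has two zeros in $\operatorname{int}P\cup\partial P$.
- **(G3)** The union of the lists of a family is unsplit.

By (G1), the interiors of the solid pieces of a diagram contain no vertex listed in that diagram.

To *open* a child $Y$ of $Z$, we replace $Y$ by its pieces. If $Y$ is a member of a hub $\eta$, we unite $\eta$ with the outer hub $\omega$ of $Y$, taking the union of their members and of their lists. A list outside the united hub was outside $\eta$ or outside $\omega$, so (G1) is preserved. Families gain no vertices.

To *tidy* a diagram of $Z$, we apply three rules until none applies.

- Unite two hubs whose lists share three vertices. The result is outer if either was.
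- Delete a hub that has no members and is not outer.
- Remove from the list of a hub any vertex that is in no other list of the diagram and not in $\partial Z$.

The first rule preserves (G3) by Observation 3. The third preserves (G1), because by (G1) such a vertex occurs only inside its hub. A tidy diagram with $r$ children has at most $r+1$ pieces and lists $O(r^2)$ vertices. We tidy every diagram that we change.

### 4.2 Regrouping a diagram

Fix a tidy diagram of a cell $Z$. Let $K$ be the graph on the listed vertices and $\partial Z$ in which the list of each piece is a complete subgraph. If a separation splits an edge of $K$, then by (G3) every piece containing that edge is solid, and by (G2) it has a zero in its interior.

For a set $\mathcal A$ of pieces, let $\partial\mathcal A$ consist of its listed vertices that are also listed by another piece or lie in $\partial Z$.

**Lemma 10.** *Suppose that $\mathcal A$ does not contain the outer hub and $|\partial\mathcal A|\le4$. Then $\mathcal A$ can be partitioned into $O(1)$ sets $\mathcal B$ with $|\partial\mathcal B|\le4$, each of which satisfies (G2) as a solid cell with list $\partial\mathcal B$.*

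*Proof.* Let $K_{\mathcal A}$ be the subgraph of $K$ formed by the lists of $\mathcal A$. Consider two conditions.

(a) Any two vertices of $\partial\mathcal A$ are joined by a path of $K_{\mathcal A}$ that avoids the others.

(b) If $|\partial\mathcal A|\ge3$, then $\partial\mathcal A$ lies in one block of $K_{\mathcal A}$.

These imply (G2). A path from $-$ to $+$ has a zero vertex or a split edge, and a split edge yields a zero interior to a piece. So (a) gives an interior zero. Two internally disjoint paths give two different zeros, unless both have a split edge in the same piece. That piece lists at least three vertices and supplies two zeros by itself.

We now use induction on $|\partial\mathcal A|$. Suppose (a) fails for $p,q$. Let $C$ be the component containing $p$ after the other vertices of $\partial\mathcal A$ are deleted. Divide $\mathcal A$ into the pieces that meet $C$ and the rest. Their boundaries lie in $\partial\mathcal A-q$ and $\partial\mathcal A-p$, so induction applies.

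If (a) holds, take the subtree of the block tree of $K_{\mathcal A}$ that spans $\partial\mathcal A$. It has at most four leaves. Divide it into its branching blocks and $O(1)$ paths, cutting at branching vertices and at the vertices of $\partial\mathcal A$. Assign everything that hangs off the subtree to a portion that it touches, and other components to any portion. A path has at most two boundary vertices. A branching block has at most $|\partial\mathcal A|$, all within the block. So each portion satisfies (b). If it fails (a), divide it as above and apply induction. ∎

**Lemma 11.** *The graph $K$ has a tree decomposition in which every bag has at most four vertices or is unsplit, and among any three consecutive edges of a path, one has an adhesion set of size at most two.*

*Proof.* Combine the block tree with the Tutte decompositions of the blocks [Tut66, HT73], and triangulate the cycles. In the resulting tree decomposition all adhesion sets have size at most two, and each bag $B$ with $|B|\ge4$ has a 3-connected *torso*. The torso is $K[B]$ with an edge $xy$ added for each component of $K-B$ whose neighbourhood is $\{x,y\}$. Every two-element adhesion set of $B$ is an edge of it.

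Let $|B|\ge5$. Call $x\in B$ *loose* if its closed neighbourhood in the torso is a complete graph on four vertices. We claim that the vertices that are not loose form an unsplit set.

Every torso edge has a *carrier*: a piece whose list contains the edge and lies in $B$, or a component of $K-B$ adjacent to both its ends. Let $s$ be a separation that splits $B$. Each carrier of a split edge accounts for its own zero outside $B$. For a piece, this zero is in its interior. For a component, it is in the component or in the interior of a piece that meets the component.

If each such carrier carried only one torso edge, then at most two vertices and edges in total would disconnect the torso, which is impossible. So $s$ splits the list of a solid piece $P$ with $\partial P\subseteq B$ and $|\partial P|\ge3$. By (G2), all split torso edges lie within $\partial P$, and $B$ contains at most one zero, which is in $\partial P$.

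Each component of the torso minus $\partial P$ therefore has one nonzero sign. It also has at least three neighbours in $\partial P$. As $|\partial P|\le4$, any two components share two neighbours, one of them nonzero. So all components have the same sign, say $+$. A vertex of sign $-$ then lies in $\partial P$ and has no neighbour outside it. Its degree is at least three, so it is loose. This proves the claim.

No two loose vertices are adjacent, since their two other neighbours would disconnect the torso. Move each loose vertex $x$ out of $B$ into a new adjacent bag consisting of its closed neighbourhood. Reattach to this bag the neighbours of $B$ whose adhesion sets contain $x$. The tree edges with adhesion sets of size three now form vertex-disjoint stars, as required. ∎

**Lemma 12 (regrouping).** *There is an absolute constant $c$ with the following property. Let $Z$ have $r$ children, of which at most one solid child is designated as protected. In $r^{O(1)}$ time we can insert a layer of at most $c(1+r/b)$ cells between $Z$ and its children, each with at most $b$ children, preserving (G1)–(G3). The protected child becomes the only child of a solid cell with the same list.*

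*Proof.* The *weight* of a piece is its number of members. Call the protected child, the outer hub and all hubs of weight above $b/2$ *fixed*. Give the protected child its own parent. Pack the members of each fixed hub into as few batches of at most $b$ as possible. Each batch becomes a hidden cell whose only piece is an outer hub with an empty list. These cells are the new members of the fixed hub.

Take the decomposition of Lemma 11, and assign each piece to a bag containing its list. Select the nodes that hold fixed pieces, and one node containing each vertex of $\partial Z$. Select $O(1+r/b)$ further nodes so that each component of unselected nodes has weight at most $b/2$ and one or two selected neighbours. To do so, select greedily from the leaves, add the root, and close under lowest common ancestors.

In a component with two selected neighbours, select up to two more nodes at each end of the path between them. Whatever remains between them is then attached by adhesion sets of size at most two. Its pieces have at most four boundary vertices, and Lemma 10 turns them into $O(1)$ solid cells.

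The *items* of a selected node are the pieces assigned to it that are not fixed, and the components whose only selected neighbour it is. Each has weight at most $b/2$. Pack them into batches of weight at most $b$, all but one of weight above $b/2$. The boundary $\partial\mathcal A$ of a batch lies in the bag of the node.

If this bag has at most four vertices, apply Lemma 10 to each batch. Otherwise the bag is unsplit. Turn each nonempty batch $\mathcal A$ into a hidden cell by adding an outer hub with no members and list $\partial\mathcal A$. Make these cells the members of one new hub, whose list is the boundary of their union. All lists of the new family lie in the bag, so (G3) holds.

Invariant (G1) holds for the new pieces by the definition of boundary. It is preserved for the old ones, because each new list either repeats the protected list or contains only vertices already listed on both sides of it. The number of new cells is $O(1+r/b)$. ∎

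### 4.3 Updates

The root is on level $h$, the least positive integer with $k^h\ge n+m$. Let $n_j$ be the number of cells on level $j$. We maintain
$$n_j\le k^{h-j}\qquad(0\le j\le h).\tag{2}$$
When $h$ has to grow, we first put a new root above the old one.

To *expose* an atom, go through its ancestors on levels $1,\dots,h-1$. Regroup each ancestor, protecting the child that consists of the atom alone, and then open it in its parent. By induction each ancestor has at most $b+3c\le2b$ children when it is regrouped, so it is replaced by at most $3c$ cells. In the end the atom hangs from the root by its own path of solid cells. Exposing a second atom does not disturb this path.

Every update now takes place at the root.

- To insert a vertex, add such a path for it.
- To insert an edge, expose both its ends and add a path for the edge.
- To subdivide an edge, expose it and replace its path by three paths.

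The old vertices in the new lists were already listed at the root, so (G1) holds. Observation 3 preserves (G2) and (G3), and (G2) is clear for a single atom.

An update adds at most $a=6c+2$ cells to each level. Call a cell on level at least $2$ *wasteful* if it has $r$ grandchildren and more than $c(1+r/b)$ children. To *repair* it, open all its children and regroup. Repairing a cell on level $j+1$ lowers $n_j$ and changes the size of no other level. We keep the wasteful cells of each level in a list.

For $j=1,\dots,h-1$ in turn, repair up to $a$ wasteful cells on level $j+1$. If $a$ repairs are made, (2) is restored for $j$. Otherwise no wasteful cell remains on that level, and
$$n_j\le c\,n_{j+1}+\frac{c\,n_{j-1}}{b}\le c\,(k^{h-j-1}+a)+c\,k^{h-j-1}\le k^{h-j},$$
provided that $k\ge c(a+2)$. An update thus takes $k^{O(1)}$ time per level, and there are $O(n+m)$ cells.

### 4.4 Answering queries

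A solid cell $P$ stores a value $\tau_P(\lambda)\in\{0,1,2,\infty\}$ for each $\lambda:\partial P\to\{-,0,+\}$. The value is $0$ exactly when $\lambda$ does not split $\partial P$. We require two properties.

- **(T1)** Every separation $s$ has at least $\tau_P(s|_{\partial P})$ zeros in $\operatorname{int}P$.
- **(T2)** If $\tau_P(\lambda)$ is finite, then $\lambda$ extends to $\operatorname{int}P$ with at most $\tau_P(\lambda)$ new zeros, so that no edge atom of $P$ has the sign opposite to one of its ends.

These properties refer only to $\partial P$ and the atoms of $P$. They survive repairs, and by Observation 3 they survive updates. So a table is computed only when its cell is created. For an edge atom, the value of a splitting $\lambda$ is $1$.

An *assignment* for the diagram of $Z$ gives a value in $\{-,0,+\}$ to each listed vertex and each vertex of $\partial Z$. It also gives each hub a sign $\sigma\ne0$ such that the list of the hub takes values in $\{0,\sigma\}$. Its *cost* is the number of listed zeros outside $\partial Z$ plus the table values of the solid children.

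By (G3) and (T1), every separation induces an assignment. Its cost is at most the number of zeros, and for solid $Z$ at most the number of zeros in $\operatorname{int}Z$.

Conversely, an assignment of finite cost can be extended. Use (T2) in the solid children, and give every unlisted atom inside a hub the sign of that hub. By (G1), no edge then has the sign opposite to one of its ends. If $Z$ is hidden or is the root, the extension covers all of $G^\circ$.

For a new solid cell $Z$ and a splitting $\lambda$, let $\tau_Z(\lambda)$ be the least cost of an assignment extending $\lambda$. We raise the value $0$ to $1$, which (G2) permits, and replace values above $2$ by $\infty$. Then (T1) and (T2) hold.

For a query $(u,v)$, call a separation *good* if $s(u)=-$ and $s(v)=+$. The sign $+$ is *forbidden* for a hidden cell that has the atom $u$ below it. The sign $-$ is forbidden for one that has $v$ below it. We process the ancestors of the two atoms bottom-up, and establish the following unless we stop earlier.

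- A solid ancestor gets a table $\tau'$. It satisfies (T1) for good separations, and it satisfies (T2) with the correct signs on those of $u,v$ that lie in its interior.
- For a hidden ancestor and a forbidden sign $\sigma$, no good separation takes only the values $0$ and $\sigma$ on the lists of the family of its outer hub.

The two atoms start with $\tau'=0$. At an ancestor $Z$ we use $\tau'$ for the solid children already processed. We allow only assignments that give $u$ and $v$ their correct signs if they are listed, and that give no hub a sign forbidden for one of its members. By induction, every good separation induces such an assignment.

If $Z$ is solid, the least costs define $\tau'_Z$, with values above $2$ replaced by $\infty$.

If $Z$ is hidden, we test whether some assignment of cost at most $2$ gives the outer hub a sign forbidden for $Z$. If so, its extension is a good separation. Indeed, when one of $u,v$ is not below $Z$, the forbidden sign is the one that this vertex should get. We then stop and answer no. If there is no such assignment, the claim for $Z$ is established.

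At the root, a good separation exists exactly when some assignment has cost at most $2$. This answers the query.

The outcome at $Z$ depends only on which children were processed, their tables, and the positions of $u$ and $v$ among the listed vertices. There are $k^{O(1)}$ possibilities, and we precompute them all whenever the diagram changes.

To evaluate one possibility, enumerate the at most two zeros and the at most two children of positive cost. Also enumerate the values on their lists, on $\partial Z$ and on the processed solid children, and the signs of the at most three constrained hubs. All remaining conditions say that certain nonzero vertices have equal signs, which is a connectivity test. The tables $\tau$ are computed in the same way.

The positions of $u$ and $v$ come from a static dictionary, which has constant lookup time and is built deterministically in polynomial time [HMP01]. A query therefore takes constant time per level. As $h=O(1+\log n/\log k)$, we obtain:

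**Theorem 2.** *For every $k\ge2$, a general graph can be maintained deterministically in $k^{O(1)}(n+m)$ space, with worst-case update time $k^{O(1)}\log n$ and worst-case query time $O(1+\log n/\log k)$. In particular, linear space and $O(\log n)$ time per operation suffice.* ∎

## 5 Conclusion and Open Problems

The worst-case cost of incremental triconnectivity in biconnected graphs is $\Theta(\log n/\log\log n)$. In general graphs it lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$, and the best query time is now known whenever updates may take $\log^{1+\varepsilon}n$ time.

The main open problem is to close the remaining gap. The method of Sections 2 and 3 does not extend directly: one edge can merge many blocks, and each of their outlines would need a new root. It is also open whether either construction can speed up worst-case incremental planarity testing [HR20].
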